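# Rotation, linking and systolic inequalities on the three-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a closed orbit γ of a Reeb flow on $S^3$ bound a disk-like global surface of section, and let δ be the least asymptotic number of turns made by the linearized flow per return. We prove that $(3\delta-2)\mathcal A(\gamma)^2$ is at most four times the contact volume, provided that no orbit linking γ once is shorter than γ. Without this proviso, we bound the action of a second closed orbit. No convexity, symmetry or closeness to a Zoll flow is assumed. The proof bounds Calabi quasimorphisms by counting crossings of positive braids.

## Introduction

**The main theorem.** Let α be a contact form on $S^3$. We write $\mathrm{Vol}(\alpha)=\int\alpha\wedge d\alpha$ and denote by $\mathcal A(\gamma)$ the action of a closed Reeb orbit. On the boundary of a starshaped domain $X\subset\mathbb R^4$, the contact volume is $2\,\mathrm{vol}(X)$.

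Abbondandolo, Edtmair and Kang [AEK] proved that, if $X$ is uniformly convex, every shortest orbit bounds a disk-like global surface of section and its action is the cylindrical capacity of $X$. We ask which dynamical properties of such an orbit allow one to bound its action by the volume.

Let γ bound a disk-like global surface of section Σ. We always assume that Σ is *∂-strong*: after the real blow-up of $S^3$ along γ, it is a global cross-section of the extended flow, including on the boundary torus. For $z$ in the interior of Σ and $0\ne v\in\ker\alpha_z$, let $\Theta_n(z,v)$ be the number of turns that the linearized flow gives to $v$ up to the $n$-th return, in a global symplectic frame of $\ker\alpha$. Set
$$\delta(\gamma):=\lim_{n\to\infty}\frac1n\inf_{z,v}\Theta_n(z,v)\in\mathbb R .$$
Up to a factor $2\pi$, this is the quantity $\kappa(\gamma)$ introduced by Florio and Hryniewicz [FH].

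**Theorem 1.** *Let γ be as above and put $\delta=\delta(\gamma)$.*

(i) *If no closed orbit having linking number one with γ is shorter than γ, then*
$$(3\delta-2)\,\mathcal A(\gamma)^2\le 4\,\mathrm{Vol}(\alpha).$$

(ii) *In any case, there is a closed orbit $\gamma'$ having linking number one with γ such that*
$$\mathcal A(\gamma)\,\mathcal A(\gamma')\le 4\,\mathrm{Vol}(\alpha)+(4-3\delta)\,\mathcal A(\gamma)^2 .$$

For the Hopf flow $\delta=2$, and (i) is an equality.

Theorem 1 follows from a fixed point theorem. In its statement, Cal is the Calabi invariant and τ is the least asymptotic rotation speed of tangent vectors. Section 1 gives the definitions. They are normalized so that the action, Cal and τ of the rigid rotation by θ turns all equal θ.

**Theorem 2.** *Let φ be an area-preserving diffeomorphism of a closed disk of area one, with a lift of its boundary map.*

(i) *If the boundary rotation number is larger than $-1$ and every interior fixed point has non-negative action, then $\mathrm{Cal}(\varphi)\ge\frac34\tau(\varphi)$.*

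(ii) *In any case, φ has an interior fixed point of action at most $4\,\mathrm{Cal}(\varphi)-3\tau(\varphi)+1$.*

**Consequences concerning symplectic capacities.** Let $X\subset\mathbb R^4$ be dynamically convex. A *Hopf orbit* is an unknotted closed characteristic of self-linking number $-1$. Every Hopf orbit γ bounds a ∂-strong disk-like global surface of section, by [Hry] and [HS, Theorem 1.3]. Hence $c(X)\le\mathcal A(\gamma)$ for every normalized symplectic capacity $c$, by [Edt, Theorem 1.3]. An orbit linking γ once is a closed one-strand braid, so it is again a Hopf orbit. Theorem 1(i) therefore gives the following.

**Corollary 1.** *Let $X$ be dynamically convex and let γ have least action among its Hopf orbits. If $\delta(\gamma)>2/3$, then every normalized capacity satisfies*
$$c(X)^2\le\frac{4}{3\delta(\gamma)-2}\cdot 2\,\mathrm{vol}(X).$$

We say that $X$ is *non-negatively rotating* if the number of turns of the linearized flow, over all forward orbit segments, is bounded from below. This implies $\delta(\gamma)\ge0$ for every Hopf orbit. It is weaker than the angular condition (1) of Hryniewicz and Salomão [HS], and it holds for uniformly convex domains. Theorem 1(ii) gives the following.

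**Corollary 2.** *Let $X$ be dynamically convex and non-negatively rotating. Every Hopf orbit γ is linked once by an orbit $\gamma'$ with*
$$\mathcal A(\gamma')\le 4\,\mathcal A(\gamma)+8\,\mathrm{vol}(X)/\mathcal A(\gamma).$$
*In particular, if all orbits linking γ once have action at least $8\mathcal A(\gamma)$, then Viterbo's inequality $c(X)^2\le2\,\mathrm{vol}(X)$ holds for every normalized capacity.*

**Discussion of previous results.** For convex domains, Viterbo's inequality holds up to a constant [AMO], although the sharp form is false [HO]. For starshaped domains no such constant exists [ABHS1]. Dynamically convex domains can have systolic ratio arbitrarily close to 2 [ABHS2]. Positive results for them include toric domains [GHR] and domains near the ball [ABHS1, Edt]; see also [MRV] for domains with a circle symmetry.

Hutchings [Hut] considered disk maps that are rotations near the boundary and whose Calabi invariant is smaller than the boundary rotation number. He proved that the infimum of the mean actions of *periodic* points is at most the Calabi invariant. A statement of this kind for *fixed* points holds near the identity and fails in general [ABHS1]. Theorem 2 bounds this failure linearly in terms of τ.

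**The assumption on δ.** We do not settle whether the systolic ratio is bounded on all dynamically convex domains. Theorem 1(i) says nothing when $\delta\le2/3$, and dynamical convexity alone is not claimed to imply the hypothesis of either corollary.

The constant $3/4$ in Theorem 2 may not be optimal, but it cannot be replaced by a number smaller than $1/2$. This is shown by maps of the type used in [ABHS1, ABHS2]. Take a disk of area $b<1/2$ inside a half disk, rotate it by $-t$ turns with a thin cut-off, and compose with the half turn of the whole disk. The only interior fixed point is the center, which has action $1/2$. Meanwhile $\tau=(1-t)/2$, and Cal is arbitrarily close to $1/2-tb^2$. The constant $1/2$, if it were valid, would give a systolic inequality for every $\delta>0$.

**Sketch of the proof of Theorem 2.** Embedding the disk in a sphere of area $2x$, with $1/2<x<1$, gives an Entov–Polterovich quasimorphism $\mu_x$. The hypothesis on fixed points implies $\mu_x\ge0$.

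Compose a high iterate of φ with just enough full turns, say $m$, that no tangent vector turns backwards. The resulting map $f$ satisfies $\mu_x(f)\ge m(1-x)$ up to a bounded error. The braid traced by $k$ equidistributed points under $f$ is positive up to a bounded number of full twists, and its length is about $k^2\,\mathrm{Cal}(f)$.

Deleting every occurrence of the $j$-th generator splits the braid into two parts, on which $\mu_x$ vanishes if $x>\max(j/k,1-j/k)$. Each deletion costs $1/k$ in Hofer's metric. So this generator occurs at least about $k\mu_x(f)$ times. Summing over $j$ gives $\mathrm{Cal}(f)\ge m/4$ to leading order.

The family $\mu_x$ comes from [EP, BEP], and Khanevsky [Kha] used it to measure how far a map is from preserving a diameter. The positivity of the braid rests on a theorem of Wiest [Wie], and the discretization follows Lax [Lax].

**Structure of the paper.** Section 1 introduces the invariants and a cut-off at the boundary. Section 2 treats the quasimorphisms. Section 3 contains the count of crossings. The theorems are proved in Section 4.

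## 1. Action and torsion of disk maps

### 1.1 Definitions

Let $D$ be a closed disk and ω a two-form of total area one that is positive in the interior. Along the boundary, we allow ω either to be positive or to vanish exactly to first order.

In both cases there are collar coordinates $(\vartheta,s)\in\mathbb R/\mathbb Z\times[0,s_0)$ with $\omega=d\vartheta\wedge ds$, where $s$ or $\sqrt s$ is a smooth defining function of $\partial D$. By Moser's argument, we identify the interior with the open Euclidean disk $B\subset\mathbb C$ of area one, so that $s=1-\pi|z|^2$ and $2\pi\vartheta=\arg z$ near the boundary. Put $\lambda=\pi|z|^2d\vartheta$. Angles are measured counterclockwise, in turns.

Let φ be a diffeomorphism of $D$ preserving ω, and write $\varphi(\vartheta,s)=(\Theta,S)$ near $\partial D$. The derivative $\partial S/\partial s$ extends to a positive continuous function up to the boundary. A *lifted map* is such a φ together with a lift $g:\mathbb R\to\mathbb R$ of its boundary map.

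The *action* $\sigma_\varphi$ and the *Calabi invariant* are defined by
$$d\sigma_\varphi=\varphi^*\lambda-\lambda,\qquad \sigma_\varphi|_{\partial D}=g-\mathrm{id},\qquad \mathrm{Cal}(\varphi)=\int_D\sigma_\varphi\,\omega .$$

The lift determines, up to homotopy, an isotopy $\varphi_t$ from the identity to φ in $\mathrm{Diff}(D)$. For $z\in B$ and $v\neq 0$, let $\mathrm{rot}_\varphi(z,v)$ be the total turning of $d\varphi_t(z)v$. We use two elementary facts:

- At a fixed $z$, the values of $\mathrm{rot}_\varphi$ differ by less than $1/2$.
- Near the boundary, $\mathrm{rot}_\varphi(z,\partial_s)$ differs from the lifted displacement $\Theta-\vartheta$ by less than $1/4$. Indeed, $d\varphi_t(\partial_s)$ keeps a positive $\partial_s$-component.

In particular $\mathrm{rot}_\varphi$ is bounded. Both σ and rot are cocycles under composition. Thus Cal is a homomorphism, and the limit
$$\tau(\varphi):=\lim_{n\to\infty}\tfrac1n\inf\mathrm{rot}_{\varphi^n}$$
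exists by superadditivity.

We denote by $R$ the identity map with the lift $\vartheta\mapsto\vartheta+1$. Composition with $R$ adds one to σ, rot, Cal, τ and the boundary rotation number.

Let $\mathcal H$ be the group of compactly supported area-preserving diffeomorphisms of $B$, each with the lift $g=\mathrm{id}$. We use the convention $\iota_{X_H}\omega=dH$. The action of a fixed point is then $\int\lambda+\int H\,dt$ along its orbit, for a compactly supported Hamiltonian $H$.

### 1.2 Cutting off at the boundary

**Lemma 1.1.** *Let φ be a lifted map, and let $I$ be the smallest interval containing $0$ and the values of $g-\mathrm{id}$. For every $\varepsilon>0$ there are a collar $N\subset\{s<\varepsilon\}$ and $\hat\varphi\in\mathcal H$ such that:*

(a) *outside $N$, the maps $\hat\varphi$ and φ agree, and so do their functions σ and* rot;

(b) $|\mathrm{Cal}(\hat\varphi)-\mathrm{Cal}(\varphi)|\le\varepsilon$;

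(c) *in $N$ we have $\mathrm{rot}_{\hat\varphi}\ge\min I-1$, and the action of each fixed point is within ε of an integer in $I$.*

*Proof.* Use $(\vartheta,S)$ as coordinates near the boundary and put $F=\sigma_\varphi-(1-S)(\Theta-\vartheta)$. Then $F$ vanishes at $S=0$, and
$$\Theta=\vartheta+F_S,\qquad s=S+F_\vartheta,\qquad \sigma_\varphi=F+(1-S)F_S .\tag{1.1}$$
The function $1+F_{\vartheta S}=\partial s/\partial S$ lies between two positive constants. Both $F$ and $F_\vartheta$ are $O(S)$.

For small $\varepsilon'$, choose $\zeta(S)\in[0,1]$ that vanishes near $0$, equals $1$ for $S\ge\varepsilon'$, and satisfies $|S\zeta'|\le\varepsilon'$. Then
$$1+(\zeta F)_{\vartheta S}=1+\zeta F_{\vartheta S}+O(\varepsilon')>0 .$$
So (1.1), with $\zeta F$ in place of $F$, defines an element $\hat\varphi\in\mathcal H$ and its action. It agrees with φ outside $N=\{S<\varepsilon'\}$. The new action is bounded independently of $\varepsilon'$, which gives (b).

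In $N$, the new displacement is $\zeta F_S+O(\varepsilon')$. Its distance from $I$ tends to zero with $\varepsilon'$. At a fixed point the displacement is an integer, and the action differs from it by $O(\varepsilon')$.

Finally, $d\hat\varphi(\partial_s)$ has a positive $\partial_s$-component throughout $N$. By continuity from the region where $\hat\varphi=\mathrm{id}$, its turning stays within $1/4$ of the displacement. This proves the statements on rot in (a) and (c). ∎

**Lemma 1.2.** *A lifted map with boundary rotation number θ has an interior fixed point of action at most $\lfloor\theta\rfloor+1$.*

*Proof.* Composing with a power of $R$, we may assume $0\le\theta<1$. Then $I\subset(-1,1)$. If φ is the identity, all actions vanish. Otherwise φ displaces a closed disk in $B$ of some area $e>0$, and so does $\hat\varphi$ for small ε.

Viterbo's invariants [Vit] satisfy $c_-\le0\le c_+\le1$ on $\mathcal H$ and are actions of fixed points. Moreover, $c_+-c_-$ is at least the area of any displaced disk. So one of $c_\pm(\hat\varphi)$ has modulus at least $e/2$. If $\varepsilon<e/2$, the corresponding fixed point lies outside $N$ by Lemma 1.1(c). It is therefore a fixed point of φ with the same action. ∎

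## 2. Calabi quasimorphisms

Fix $x\in(1/2,1)$ and regard $B$ as a polar cap in a sphere of area $2x$. Let $c(H)$ be the spectral invariant of the fundamental class [Oh], without normalizing the mean of $H$. It belongs to the action spectrum, is subadditive under composition, and is 1-Lipschitz for the uniform norm.

For $H$ compactly supported in $B$, it depends only on the time-one map $f\in\mathcal H$. Put
$$\mu_x(f):=\lim_{n\to\infty}c(f^n)/n\le c(f).$$
Up to scale and a multiple of Cal, this is the quasimorphism of [EP]. It has the following known properties.

- **(Q1)** It is a homogeneous quasimorphism. We denote its defect by $d_x$. It is invariant under conjugation by area-preserving diffeomorphisms of $B$, so it is defined on every open disk of area one.
- **(Q2)** Deleting from a product a factor generated by a Hamiltonian with $|H|\le h$ changes $\mu_x$ by at most $h$.
- **(Q3)** It vanishes on maps compactly supported in a finite disjoint union of open disks, each of area less than $x$.
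- **(Q4)** If $H_t$ equals a constant $h(t)$ on the circle $\pi|z|^2=x$, then $\mu_x=\int_0^1h\,dt$.
- **(Q5)** It is continuous in the $C^0$ topology.

For (Q1)–(Q4), see [EP]. In (Q3), each disk is displaceable in the sphere, and $\mu_x$ is additive on commuting maps. Property (Q4) follows by monotonicity from the formula for rotationally symmetric Hamiltonians. Property (Q5) follows from (Q3) and the theorem of [EPP]: a homogeneous quasimorphism on $\mathcal H$ that vanishes on maps supported in disks of sufficiently small area is $C^0$-continuous.

The next proof uses a rescaling argument in the spirit of [Pol].

**Lemma 2.1.** *If every fixed point of $f\in\mathcal H$ has action at least $-\varepsilon$, then $\mu_x(f)\ge-\varepsilon$.*

*Proof.* Let $H$ generate $f^{-1}$. The actions of its fixed points form a compact null set $\mathcal S\subset(-\infty,\varepsilon]$. For $r\in(0,1]$, the Hamiltonian $H^r_t(z)=rH_t(z/\sqrt r)$ has spectrum $r\mathcal S+2x\mathbb Z$ on the sphere.

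The function $u(r)=c(H^r)/r$ is therefore bounded, locally Lipschitz, and satisfies
$$u(r)-2xm/r\in\mathcal S\quad\text{for some } m=m(r)\in\mathbb Z .$$
A Lipschitz function has zero derivative almost everywhere on the preimage of a null set. Hence $u'(r)=-2xm(r)/r^2$ almost everywhere.

Where $u>\varepsilon$, we have $m\ge1$ and so $u'\le-2x/r^2$. If $u(1)>\varepsilon$, it follows that $u(r)\to+\infty$ as $r\to0$, which is impossible. Thus $-\mu_x(f)=\mu_x(f^{-1})\le u(1)\le\varepsilon$. ∎

**Lemma 2.2.** *Suppose that $f_1,f_2\in\mathcal H$ agree, together with their functions σ and* rot, *on a concentric disk of area larger than $x$. Then $|\mu_x(f_1)-\mu_x(f_2)|\le d_x$.*

*Proof.* The map $f=f_2^{-1}f_1$ is compactly supported in an open annulus outside the circle $\pi|z|^2=x$. Inside this circle, $\sigma_f=0$ and $\mathrm{rot}_f=0$.

The vanishing of rot says that $f$ is trivial in the mapping class group of the annulus. By Moser's argument, $f$ is the endpoint of an area-preserving isotopy compactly supported in the annulus. Its Hamiltonian equals a constant $h(t)$ on the inner disk, and $\int h\,dt=\sigma_f(0)=0$. Hence $\mu_x(f)=0$ by (Q4), and (Q1) concludes the proof. ∎

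## 3. Positive braids

### 3.1 From rotation to positivity

We work in the open square $Q=(0,1)^2$. A configuration of $k$ points is *generic* if their first coordinates are distinct. Generic configurations form a contractible space, so a motion between two of them defines a braid.

The generators $\mathsf s_1,\dots,\mathsf s_{k-1}$ are the counterclockwise exchanges of neighbors in the horizontal order. A braid is *positive* if it is a word in these generators without inverses. We write Δ for the half twist.

**Lemma 3.1.** *There is a universal integer $q_0$ with the following property. Let $f$ be a compactly supported diffeomorphism of $Q$ with $\mathrm{rot}_f\ge-2$. Let $Z$ and $f(Z)$ be generic, and let $b$ be the braid traced by $Z$ under a compactly supported isotopy to $f$. Then $\Delta^{2q_0}b$ is positive.*

*Proof.* Compose $f$ on both sides with diffeomorphisms preserving each vertical line, so that $Z$ and $f(Z)$ lie on the horizontal midline. Now $\mathrm{rot}_f\ge-3$.

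Let $E$ be the segment of the midline from the left side of $Q$ to the last point of $Z$. At a point of $f(E)$ with non-vertical tangent, define the *label* as the integer nearest to twice the turning of the curve from its initial point. This turning is a value of $\mathrm{rot}_f$, so all labels are at least $-6$.

Wiest's theorem [Wie] concerns the reduced curve diagram, which is the representative of $f(E)$ with no superfluous vertical tangencies or crossings with the midline. It states that the smallest label between the first and last marked points is the largest integer $p$ for which $\Delta^{-p}b$ is positive.

It remains to check that reduction preserves the lower bound. Draw a vertical line between each pair of consecutive points of $f(Z)$, transverse to $f(E)$. Successively remove the innermost bigons between $f(E)$ and these lines that contain no marked point. This deletes crossings and does not change the labels of the remaining ones.

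Each vertical strip contains one marked point. We can now straighten the arcs in each strip so that each has at most one vertical tangency. The result is the reduced diagram, and each of its labels is within one of zero or of a label at a remaining crossing. Thus $q_0=4$ suffices. ∎

We also need the following observation.

**Lemma 3.2.** *If points of distinct heights move horizontally between two generic configurations, tracing a braid $b$, then $\Delta^2b$ is positive.*

*Proof.* The configurations with the given heights form a convex set. So we may assume that the points move linearly to the diagonal of $Q$, and then linearly to their targets.

In each half of the motion, every pair crosses at most once. In the first half, the higher point always passes to the right of the lower one. In the second half, it always passes to the left. Thus $b$ is a product of the inverse of a positive permutation braid and a positive permutation braid. Every positive permutation braid divides Δ on both sides, and the claim follows. ∎

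### 3.2 Counting crossings

**Proposition 3.3.** *There is a universal constant $C$ such that the following holds. Let $f\in\mathcal H$ satisfy $\mathrm{rot}_f\ge-1$. Let $p\ge1$ be an integer and put $x_i=\frac12+\frac{i}{2p}$. Then*
$$\mathrm{Cal}(f)\ge\frac1p\sum_{i=1}^{p-1}\mu_{x_i}(f)-C .$$

*Proof.* Conjugate by the area-preserving map $B\to Q$ that sends vertical chords affinely to vertical segments. This changes rot by less than one, so $\mathrm{rot}_f\ge-2$ on $Q$. The inverse of this map is uniformly continuous, so (Q5) holds on $Q$.

**Step 1. A periodic approximation.** Divide $Q$ into $k=L^2$ equal squares $Q_i$. Since $f$ preserves area, Hall's marriage theorem gives a permutation ϖ with $f(Q_i)\cap Q_{\varpi(i)}\ne\emptyset$.

Choose $z_i$ in the interior of $Q_i$ so that $\{z_i\}$ and $\{f(z_i)\}$ are generic and the points $f(z_i)$ have distinct heights. Number the $z_i$ from left to right.

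Move all the points $f(z_i)$ simultaneously to $z_{\varpi(i)}$, first horizontally and then vertically. No collisions occur, and the lengths of the paths tend uniformly to zero as $L\to\infty$. Extend this motion to a Hamiltonian isotopy by cutting off linear Hamiltonians in disjoint small disks around the moving points. Its speed is at most a universal multiple of the largest speed of the points, so it is $C^0$-small.

Compose $f$ with the endpoint of this isotopy, and straighten the result in tiny disks around the $z_i$. We obtain an area-preserving map $f'$ that is a translation near each $z_i$ and sends $z_i$ to $z_{\varpi(i)}$. As $L\to\infty$, the maps $f'$ converge uniformly to $f$.

Let $b$ be the braid of $f'$. The vertical motion contributes no crossings. By Lemmas 3.1 and 3.2, with $q=q_0+1$, the braid $P=\Delta^{2q}b$ is positive. Fix a positive word for $P$, and let $N_j$ be the number of occurrences of $\mathsf s_j$ in it.

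**Step 2. The length of the word.** Let $W(z,z')$ be the turning of $f_t(z)-f_t(z')$ along a compactly supported isotopy to $f$. This function is bounded and is continuous off the diagonal. Fathi's formula [Fat, GG] reads, in our normalization,
$$\mathrm{Cal}(f)=\iint W .$$

The exponent sum of $b$ is the total turning of all ordered pairs of distinct strands. The horizontal and vertical motions each change the turning of a pair by less than $1/2$. The exponent sum of $\Delta^{2q}$ is $qk(k-1)$. Convergence of Riemann sums therefore gives, for large $L$,
$$\sum_jN_j\le k^2\big(\mathrm{Cal}(f)+q+2\big).\tag{3.1}$$

**Step 3. Concentrating the area.** Choose a vertical line $\ell_j$ between $z_j$ and $z_{j+1}$. Choose a thin ellipse $U_j\subset Q$ with foci $z_j,z_{j+1}$ that meets no $\ell_i$ with $i\neq j$. Let $U_j'$ be a slightly smaller homothetic ellipse that still contains the foci.

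Take round disks $B_i$ of a common radius around the $z_i$. We choose the radius so small that $B_i\subset Q_i$, the disks miss all the lines $\ell_j$, the map $f'$ is a translation on each $B_i$, and $\overline{B_j\cup B_{j+1}}\subset U_j'$.

Let β be a sum of translates of one non-negative radial two-form, with mass $1/k$ compactly supported in each $B_i$. For $\eta\in(0,1)$, put
$$\omega_\eta=\eta\,\omega+(1-\eta)\beta .$$
This area form has total area one and is preserved by $f'$. We write $\mu_x^\eta$ for its quasimorphisms.

The form $\omega_\eta-\omega$ has integral zero on each $Q_i$. Any primitive of it is therefore exact on the grid, and after subtracting a differential its pullback to each grid line vanishes. Moser's argument gives a diffeomorphism $h_\eta$ that preserves every $Q_i$ and satisfies $h_\eta^*\omega=\omega_\eta$.

Consequently $h_\eta f'h_\eta^{-1}\to f$ uniformly as $L\to\infty$, uniformly in η. By (Q5), for all large $L$ and all η,
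$$\mu_{x_i}^\eta(f')\ge\mu_{x_i}(f)-1\qquad(1\le i<p).\tag{3.2}$$

**Step 4. Realizing the word.** We now fix $L$ and let $\eta\to0$. None of the maps in this step depends on η.

In affine coordinates making $U_j$ round, let $u_j$ rotate each concentric circle by between $0$ and $1/2$ turns. We require it to be the identity near $\partial U_j$ and the half turn on $U_j'$. On $U_j'$ it is the point reflection exchanging $B_j$ and $B_{j+1}$. So it preserves ω and β, and it represents $\mathsf s_j$.

We claim that $u_j$ has an $\omega_\eta$-Hamiltonian satisfying
$$0\le H\le\tfrac12\,\omega_\eta(U_j)=\tfrac1k+O(\eta).\tag{3.3}$$
Indeed, by the equivariant Moser argument there is a diffeomorphism, supported in $U_j'$ and commuting with the point reflection, that makes $\omega_\eta$ rotationally symmetric on $U_j$. It commutes with $u_j$. For a rotationally symmetric form, the evident rotating isotopy has a Hamiltonian satisfying (3.3).

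Similarly, represent $\Delta^2$ by an area-preserving monotone Dehn twist $T$ in an annulus surrounding all the $B_i$. By the same argument, it has an $\omega_\eta$-Hamiltonian with values in $[0,1]$.

Let $w$ be the product of the maps $u_j$ prescribed by our word for $P$. The map $w^{-1}T^qf'$ has trivial braid and rotates each $B_i$ by a multiple of a half turn. We can therefore write
$$f'=T^{-q}\,w\,r\,t .\tag{3.4}$$
Here $t$ is a product of radial twists, supported in slightly larger disks around the $B_i$ that miss the lines $\ell_j$, and rotating each $B_i$ rigidly. It is chosen so that $r$ is isotopic to the identity through compactly supported maps fixing a neighborhood of $\operatorname{supp}\beta$ pointwise.

By Moser's argument, this last isotopy may be taken to preserve ω. Let $K$ be its ω-Hamiltonian. Its vector field vanishes on $\operatorname{supp}\beta$, so its $\omega_\eta$-Hamiltonian is $\eta K$.

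**Step 5. Deleting a generator.** Suppose that $\max(j/k,1-j/k)<x_i$, where $1\le i<p$. Delete from (3.4) the factors $T^{-q}$ and $r$, and all $N_j$ occurrences of $u_j$.

The remaining product is compactly supported in the two open rectangles on either side of $\ell_j$. Their $\omega_\eta$-areas tend to $j/k$ and $1-j/k$. So for small η, the quasimorphism $\mu^\eta_{x_i}$ vanishes on this product by (Q3). By (Q2) and (3.3),
$$\mu_{x_i}^\eta(f')\le q+N_j/k+O(\eta).$$
Letting $\eta\to0$ and using (3.2), we obtain
$$N_j\ge k\big(\mu_{x_i}(f)-q-1\big).$$

For each $i$, there are $k/p+O(1)$ indices $j$ with $x_{i-1}\le\max(j/k,1-j/k)<x_i$. For the remaining indices we use $N_j\ge0$. Sum over $j$, compare with (3.1), divide by $k^2$, and let $L\to\infty$. This proves the proposition with $C=2q+3$. ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Let φ be any lifted map and let $\tau'<\tau(\varphi)$. For large $n$, put $m=\lceil-n\tau'\rceil$. Then $\psi=\varphi^nR^m$ satisfies $\mathrm{rot}_\psi\ge1$, so its boundary displacement is positive. By Lemma 1.1, its cut-off $\hat\psi$ satisfies $\mathrm{rot}_{\hat\psi}\ge-1$. Proposition 3.3 gives
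$$n\,\mathrm{Cal}(\varphi)+m+\varepsilon\ge\frac1p\sum_{i=1}^{p-1}\mu_{x_i}(\hat\psi)-C .\tag{4.1}$$
Taking $p=1$, then $n\to\infty$ and $\tau'\to\tau(\varphi)$, we find that every lifted map satisfies
$$\mathrm{Cal}(\varphi)\ge\tau(\varphi).\tag{4.2}$$

We now prove (i). Since the boundary rotation number exceeds $-1$, we have $g-\mathrm{id}>-1$ everywhere. By the hypothesis and Lemma 1.1, all fixed points of $\hat\varphi$ have action at least $-\varepsilon$. Lemma 2.1 gives $\mu_x(\hat\varphi)\ge-\varepsilon$.

Fix a concentric disk $B'\Subset B$ of area larger than $x_{p-1}$. Let $R_m\in\mathcal H$ be generated by a radial Hamiltonian equal to $m(1-\pi|z|^2)$ on $B'$. By (Q4), $\mu_{x_i}(R_m)=m(1-x_i)$.

For ε small in terms of $n$, the maps $\hat\psi$ and $\hat\varphi^nR_m$ agree on $B'$, together with their functions σ and rot. By Lemma 2.2 and (Q1),
$$\mu_{x_i}(\hat\psi)\ge m(1-x_i)-n\varepsilon-2d_{x_i}.$$
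We have $\frac1p\sum_{i=1}^{p-1}(1-x_i)=\frac{p-1}{4p}$. Inserting this in (4.1) and letting $\varepsilon\to0$ gives
$$n\,\mathrm{Cal}(\varphi)+m\ge\frac{p-1}{4p}\,m-C_p ,$$
where $C_p$ is independent of $n$. Divide by $n$ and let successively $n\to\infty$, $p\to\infty$ and $\tau'\to\tau(\varphi)$. We obtain $\mathrm{Cal}(\varphi)\ge\frac34\tau(\varphi)$.

To prove (ii), put $j=\lfloor4\,\mathrm{Cal}(\varphi)-3\tau(\varphi)\rfloor+1$, and suppose that every interior fixed point has action larger than $j$. By Lemma 1.2, the boundary rotation number is at least $j$. So (i) applies to $\varphi R^{-j}$ and gives
$$\mathrm{Cal}(\varphi)-j\ge\tfrac34\big(\tau(\varphi)-j\big).$$
This says that $j\le4\,\mathrm{Cal}(\varphi)-3\tau(\varphi)$, which contradicts the choice of $j$. ∎

*Proof of Theorem 1.* Rescale α so that $\mathcal A(\gamma)=1$. Let $M$ be the solid torus obtained by blowing up γ. The return time $t$ and the return map φ are smooth on the closed disk Σ.

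The pullback of $\alpha\wedge d\alpha$ to $M$ vanishes exactly to first order on $\partial M$, and the extended flow is transverse to Σ. Hence $\omega=d\alpha|_\Sigma$ vanishes exactly to first order on $\partial\Sigma$. Its total area is one, so Section 1 applies.

We take ϑ on the boundary to be the time parameter of γ, and we choose the lift
$$g(\vartheta)=\vartheta+t(\vartheta).$$
Its rotation number is positive. We have $dt=\varphi^*(\alpha|_\Sigma)-\alpha|_\Sigma$, and $\alpha|_\Sigma=\lambda+du$ for a function $u$ that is constant on the boundary. Therefore $\sigma_\varphi=t-u\circ\varphi+u$, and
$$\mathrm{Cal}(\varphi)=\int_\Sigma t\,d\alpha=\mathrm{Vol}(\alpha).$$
Interior fixed points of φ correspond to closed orbits linking γ once, and their actions are the periods of these orbits.

It remains to compare τ with δ. The lift $g$ identifies $M$ with $\mathbb R/\mathbb Z\times D$. Under this identification, the loop $\mathbb R/\mathbb Z\times\{\vartheta\}$ at a boundary point is a positive meridian of γ. This is because the flow segment from ϑ to its return and the boundary path from ϑ to $g(\vartheta)$ project to the same path in γ.

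Projection along the flow identifies $\ker\alpha$ with the tangent planes of the open disks $\{*\}\times B$. Along the meridian, the direction pointing away from γ is constant in the Euclidean frame of $B$, and it makes one positive turn in a global frame of $\ker\alpha$. Since the meridian generates $H_1(M)$, we get
$$\Theta_n=\mathrm{rot}_{\varphi^n}+n+O(1)$$
uniformly. Thus $\delta(\gamma)=\tau(\varphi)+1$.

Under the hypothesis of (i), Theorem 2(i) applies to $\varphi R^{-1}$. It gives $\mathrm{Vol}(\alpha)-1\ge\frac34(\delta-2)$, that is, $3\delta-2\le4\,\mathrm{Vol}(\alpha)$.

For (ii), Theorem 2(ii) applied to φ gives an orbit linking γ once, with action at most $4\,\mathrm{Vol}(\alpha)+4-3\delta$. ∎
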